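\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theos}{Theorem}[subsection]
\newtheorem{props}[theos]{Proposition}
\newtheorem{lems}[theos]{Lemma}
\theoremstyle{definition}
\newtheorem{ttt}[prop]{}
\newtheorem{ttts}[theos]{}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{remas}[theos]{Remark}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}

\title{A $K3$ surface of Picard rank one, verified by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{ttt}
Elsenhans and Jahnel \cite{EJ1} showed that two explicit congruences, modulo $3$ and modulo $5$, force a $K3$ surface of degree $2$ over $\bbQ$ to have geometric Picard rank~$1$. We give a proof of their result, Theorem~\ref{main} below, which needs no computer. It uses no point count over an extension field and no case of the Artin--Tate formula.
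\end{ttt}

\begin{ttt}
The original proof builds on van Luijk's comparison of two reductions \cite{vL}. It has three steps.

i) The characteristic polynomials of Frobenius are found by counting points over all the fields $\bbF_{3^n}$ with $n\le11$ and $\bbF_{5^n}$ with $n\le8$. Over $\bbF_{3^{11}}$, the surface has more than $3\cdot10^{10}$ points.

ii) The Picard group over $\overline\bbQ$ is a Frobenius submodule at both primes. This leaves only the ranks $1$ and $2$.

iii) Rank $2$ is excluded by a discriminant obtained from the Artin--Tate formula. For this, three conics modulo $3$ are used to establish the Tate conjecture in the case at hand.
\end{ttt}

\begin{rem}
Step iii) can now be replaced by lifting a tritangent line, as in \cite{EJ2} and \cite{HV}. The criterion of \cite{HV} even needs counts in only one characteristic, but it asks for a reduction of rank $2$, and here neither reduction has that rank. We know of no earlier proof that avoids step i), which is where nearly all the work lies.
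\end{rem}

\begin{ttt}
{\bf The simplification.}
We determine neither characteristic polynomial, since congruences suffice. At $p=3$, we find enough factors of the polynomial modulo~$3$. At $p=5$, we find it modulo $2$, using a map to a del Pezzo surface. Step i) is thereby replaced by one elementary congruence, fourteen applications of a $27\times27$ matrix over $\bbF_3$, eight applications of an $8\times8$ matrix over $\bbF_5$, and a count over $\bbF_5$. The data are printed below.
\end{ttt}

\begin{rem}
The use of Frobenius submodules and the six tritangents modulo $5$ come from \cite{EJ1}. Our last step is the argument of \cite{EJ2,HV}; see \cite{Sch} for an earlier combination of the two techniques. Bounding Picard ranks by a $p$-adic approximation of Frobenius is due to Abbott, Kedlaya and Roe \cite{AKR}. Proposition~\ref{cong} adapts known ideas to double covers, namely Dwork's trace formula, in a polynomial form like Harvey's \cite{Ha}, and the pole order estimate of Beukers and Vlasenko \cite{BV}. Related matrices occur in \cite{AS,TY}. The argument modulo $2$ is a simple case of lattice gluing \cite{Ni}.
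\end{rem}

\section{The Frobenius polynomial modulo $p$}

\begin{ttt}
Let $p$ be an odd prime and $f\in\bbZ[x,y,z]$ a form of degree $6$, where $x,z$ have degree $1$ and $y$ has degree $1$ or $2$. Suppose that $X\colon w^2=f$ is smooth over $\bbF_p$. For $\deg y=1$, it is a $K3$ surface and we put $g=1$. For $\deg y=2$, it is a del Pezzo surface of degree one and we put $g=0$. Removing the factor that belongs to $\mathcal O(1)$, we set
$$P_X(t)=\det\bigl(1-t\Frob\mid H^2_{\text{\'et}}(X_{\overline\bbF_p},\bbQ_l(1))\bigr)/(1-t)\in\bbQ[t].$$
This polynomial has degree $21$ or $8$, respectively. By Poincar\'e duality, it is reciprocal up to sign.
\end{ttt}

\begin{ttt}
Define
$$\Delta=\frac{f^p-f(x^p,y^p,z^p)}p,\qquad
\psi\Bigl(\sum c_{i,j,k}\,x^iy^jz^k\Bigr)=\sum c_{pi,pj,pk}\,x^iy^jz^k.$$
Then $\psi(A(x^p,y^p,z^p)A')=A\,\psi(A')$. Let $W_k$ be the $\bbZ_p$-module of forms of degree $6k+3$, and $V_k\subset W_k$ the submodule of those divisible by $xyz$.

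On $W_0$, there is the operator $C(A)=\psi(f^{(p-1)/2}A)$. If $g=0$, then $V_0=0$. If $g=1$, then $V_0=\bbZ_p\,xyz$ and $C(xyz)=h\,xyz$, and we \emph{assume that $h$ is a unit}. In both cases,
$$V_1=fV_0\oplus V',\qquad V'=\{A\in V_1\mid\psi(f^{(p-3)/2}A)=0\}.$$
For $A\in V'$, let $B(A)$ be the $V'$-component of $-\frac12\psi(\Delta f^{(p-3)/2}A)$.
\end{ttt}

\begin{prop}\label{cong}
The polynomial $p^gP_X$ lies in $\bbZ_p[t]$, and
$$p^gP_X(t)\cdot E(t)\equiv(-ht)^g\det(1-tB)\pmod p$$
for some divisor $E$ of $\det(1-tC)^2$ in $\bbF_p[t]$.
\end{prop}

\begin{proof}
Write $p^n=2s+1$, where $n$ will tend to infinity. Put $F=f^{p^n(p-1)/2}$ and consider the operator $\Psi(A)=\psi(FA)$ on $W_s$. It preserves divisibility by each variable. It is therefore block triangular, with diagonal blocks $\Psi_i$ on the monomials involving exactly $i$ variables, $i=1,2,3$. Note that $\Psi_3=\Psi|_{V_s}$. Let $D_i(t)=\det(1-t\Psi_i)$ and $D=D_1D_2D_3$.

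\smallskip\noindent
\emph{First step. The trace formula.}
Let $q=p^r$ and let $\chi$ be the quadratic character of $\bbF_q$. Write $P_X(pt)=\prod(1-\alpha t)$. The Lefschetz formula gives
$$\sum\alpha^r=\#X(\bbF_q)-q^2-q-1=\frac1{q-1}\sum_{a\in\bbF_q^3}\chi(f(a)).$$
Put $F_r=\prod_{i=0}^{r-1}F(x^{p^i},y^{p^i},z^{p^i})$. At the Teichm\"uller lift of $a$, its value is the $p^n$-th power of a lift of $f(a)^{(q-1)/2}$. This value is thus congruent to $\chi(f(a))$ modulo $p^{n+1}$.

Summing a monomial of $F_r$ over all Teichm\"uller triples gives zero, unless it is $\mu^{q-1}$ for a monomial $\mu\in W_s$. In that case the sum is $(q-1)^iq^{3-i}$, where $i$ is the number of variables in $\mu$. Since $\Psi^r(A)=\psi^r(F_rA)$, the coefficient of $\mu^{q-1}$ in $F_r$ is the diagonal entry of $\Psi^r$ at $\mu$. With $\tau_i=\operatorname{tr}\Psi_i^r$, we obtain modulo $p^{n+1}$
\begin{align*}
\sum\alpha^r&\equiv(q-1)^2\tau_3+q(q-1)\tau_2+q^2\tau_1\\
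&=\tau_3-q(2\tau_3+\tau_2)+q^2(\tau_1+\tau_2+\tau_3).
\end{align*}
This holds for all $r$. Exponentiating the generating series yields
\begin{equation}\label{trace}
P_X(t)\,D_3(t)^2D_2(t)=D_3(t/p)\,D(pt)\,U_n(t),
\end{equation}
where $U_n\in\bbQ_p[[t]]$ tends to $1$ coefficientwise as $n\to\infty$.

\smallskip\noindent
\emph{Second step. Powers of $f$.}
For $0\le k\le s$, let $m$ be the number of multiples of $p$ among $1,3,\dots,2k-1$. Then $c=pm+\frac{p-1}2-k\ge0$ and $Ff^{s-k}=(f^p)^{s-m}f^c$. Substituting $f^p=f(x^p,y^p,z^p)+p\Delta$, we get for $A\in W_k$
\begin{equation}\label{expand}
\Psi(f^{s-k}A)=\sum_{j=0}^{s-m}\binom{s-m}{j}p^j\,f^{s-m-j}\,\psi(\Delta^jf^cA).
\end{equation}
Here, $\psi(\Delta^jf^cA)\in W_{m+j}$. Modulo $p$, only $j=0$ survives, and $m<k$ unless $k=0$. So $\Psi$ is nilpotent modulo $p$ on $W_s/f^sW_0$, and
\begin{equation}\label{unit}
D(t)\equiv\det(1-tC)\pmod p.
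\end{equation}

Now put $\kappa_k=s(s-1)\cdots(s-k+1)$ and consider the lattice $\Lambda=\sum_{k=0}^s\kappa_kf^{s-k}V_k$, which has finite index in $V_s$. As $2(s-i)=p^n-(2i+1)$, the number $\kappa_k$ has the same valuation as $1\cdot3\cdots(2k-1)$, hence the same as $p^m\kappa_m$. Thus $\kappa_k\binom{s-m}jp^j$ is a unit times $\kappa_{m+j}\,p^{m+j}/j!$. Since $p$ is odd, $p^{m+j}/j!$ has valuation at least $\min(m+j,2)$. By \eqref{expand},
$$\Psi\Lambda\subseteq f^sV_0+pf^{s-1}V'+p^2\Lambda.$$
The cases $k=0,1$ of \eqref{expand}, with $s\equiv-\frac12\pmod p$, give more precisely
\begin{align*}
\Psi(f^sA)&\equiv hf^sA\pmod{p\Lambda}&&\text{for }A\in V_0,\\
\Psi(f^{s-1}A)&\equiv pf^{s-1}B(A)\pmod{pf^sV_0+p^2\Lambda}&&\text{for }A\in V'.
\end{align*}
As $f\not\equiv0\pmod p$, bases of $f^sV_0$ and $f^{s-1}V'$ extend to a basis of $\Lambda$. Write $1-t\Psi/p$ in this basis and multiply the first $g$ rows by $p$. The resulting matrix is integral, with reduction
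$$\begin{pmatrix}-ht&0&*\\ {*}&1-tB&*\\0&0&1\end{pmatrix},$$
the first row and column being absent for $g=0$. Hence $p^gD_3(t/p)$ is integral and congruent to $(-ht)^g\det(1-tB)$.

\smallskip\noindent
\emph{Third step. The limit.}
By \eqref{unit}, the reduction $E$ of $D_3^2D_2$ divides $\det(1-tC)^2$. So some $E$ occurs for infinitely many $n$. Multiply \eqref{trace} by $p^g$ and let $n$ grow through these values. Both assertions follow, since $D_3^2D_2$ is a unit in $\bbZ_p[[t]]$ and $D(pt)\equiv1\pmod p$.
\end{proof}

\section{The example}

\subsection{Statement}

\begin{theos}[Elsenhans and Jahnel]\label{main}
Let $S\colon w^2=f_6(x,y,z)$ be a $K3$ surface of degree $2$ over $\bbQ$ such that
\begin{align*}
f_6\equiv{}&y^6+x^4y^2-2x^2y^4+2x^5z+3xz^5+z^6\pmod5,\\
f_6\equiv{}&-x^6+x^4y^2-x^3y^2z+x^2y^2z^2+x^2yz^3-x^2z^4+xy^4z\\
&+xy^3z^2+xy^2z^3-xz^5-y^6+y^4z^2+y^3z^3\pmod3.
\end{align*}
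Then $\Pic(S_{\overline\bbQ})$ has rank $1$.
\end{theos}

\begin{ttts}
After multiplying by a square congruent to $1$ modulo $15$, we may assume that $f_6$ has integer coefficients. We write $S_p$ for the reduction, $H$ for the pull-back of a line, and $\Phi_n$ for the $n$-th cyclotomic polynomial.

A \emph{stable subspace at $p$} will mean a Frobenius stable subspace $N$ of $\Pic(S_{\overline\bbF_p})\otimes\bbQ$ that is orthogonal to $H$. Its characteristic polynomial $P_N$ is a product of cyclotomic polynomials and divides $P_{S_p}$.
\end{ttts}

\subsection{The reduction modulo 3}

\begin{ttts}
Let $f$ be the sextic with coefficients $\pm1$ displayed in the theorem. We first check that $S_3$ is smooth. On $z=0$, the form $f$ has only simple zeros. On $z=1$,
\begin{align*}
f_x&=y^4+y^3+(x^3-x+1)y^2-xy+x-1,\\
f_y&=(x+1)y^3-(x^4-x^3+x^2+x)y+x^2.
\end{align*}
Eliminating the higher powers of $y$ from $f=f_x=f_y=0$ gives $(x-1)^2y+1=0$. After this substitution for $y$, the numerators of $f_x$ and $f_y$ are coprime in $\bbF_3[x]$.
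\end{ttts}

\begin{lems}\label{noline}
There is no $\bbF_3$-rational line on which $f$ becomes a square over $\overline\bbF_3$.
\end{lems}

\begin{proof}
On such a line, $f$ would have only zeros of even order and would not take both values $\pm1$ at rational points. The curve $f=0$ has the four rational points $(0:0:1)$, $(1:0:1)$, $(1:\pm1:1)$. The line would be one of the tangents there, $x=0$, $y=0$, $y=x$, $y=x+z$, or one of the lines missing these points, $x=-z$ and $z=0$. On the first three, $f$ vanishes to odd order at $(0:0:1)$. On the next two, it takes both signs. On the last, its zeros are simple.
\end{proof}

\begin{lems}\label{poly3}
Modulo $3$, we have $3P_{S_3}\equiv t\,\Phi_8\,R\,R'$, where $\deg R'=3$ and
$$R=t^{12}-t^{11}-t^{10}+t^9-t^7-t^5+t^3-t^2-t+1.$$
Every root of $R$ in $\overline\bbF_3$ has order divisible by $73$.
\end{lems}

\begin{proof}
We have $R=t^6r(t+1/t)$ for $r(u)=u^6-u^5-u^4+u^2-1$, which is irreducible over $\bbF_3$ by trial division. Let $\theta$ be a root of $R$. Then $\theta+1/\theta$ generates $\bbF_{3^6}$, and $(\theta+1/\theta)^2-4$ has norm $r(2)r(-2)=-1$, a non-square. So $\theta$ has degree $12$ and $\theta^{3^6}=1/\theta$. Its order divides $730$ but not $10$. This proves the last assertion.

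We apply Proposition~\ref{cong}, with $h=1$. The operator $C$ is block triangular according to the variables occurring in a monomial. Its blocks have size one, except for three of size two. These are triangular, because $x^5y$, $x^5z$ and $y^5z$ do not occur in $f$. Hence $E$ splits into linear factors over $\bbF_3$.

Dividing by $xyz$, identify $V'$ with the sextics $A=\sum a_{ij}x^iy^jz^{6-i-j}$ having $a_{22}=0$. Write $\Delta=\sum\delta_{ij}x^iy^jz^{18-i-j}$. Then, modulo $3$,
$$B(A)=\sum b_{kl}x^ky^lz^{6-k-l}-b_{22}f,\qquad
b_{kl}=\sum_{i,j}\delta_{3k+2-i,\,3l+2-j}\,a_{ij}.$$
Cubing $f$ gives the digits $\delta_{i0}\delta_{i1}\dots$ modulo $3$ as follows. Those not shown are zero.
\begin{center}\small
\begin{tabular}{r|l@{\qquad}r|l@{\qquad}r|l}
$i$&&$i$&&$i$&\\\hline
0&\texttt{00000000001121211}&6&\texttt{0120202122002}&12&\texttt{0022102}\\
1&\texttt{00000021020122211}&7&\texttt{00121222121}&13&\texttt{2011}\\
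2&\texttt{00011102201012}&8&\texttt{20021022002}&14&\texttt{21102}\\
3&\texttt{001001001012002}&9&\texttt{121022212}&15&\texttt{002}\\
4&\texttt{210120001210001}&10&\texttt{222101202}&16&\texttt{001}\\
5&\texttt{2210211201111}&11&\texttt{000201}&&
\end{tabular}
\end{center}
Here are two sextics $A,A'$ and their iterates, each written as $a_{00}\dots a_{06}\ \ a_{10}\dots a_{15}\ \dots\ a_{60}$.
\begin{center}\small
\begin{tabular}{r|l}
$A$&\texttt{0002112 001001 11001 1222 102 22 1}\\
$BA$&\texttt{0001020 101021 10001 2222 111 02 1}\\
$B^2A$&\texttt{0022110 221020 01000 1112 022 21 1}\\
$B^3A$&\texttt{0221222 210120 20022 2110 201 22 2}\\
$B^4A$&\texttt{0112110 112010 12001 2121 010 10 1}\\
$B^5A$&\texttt{0222021 012112 10012 2112 111 01 2}\\
$B^6A$&\texttt{0110121 110210 22020 1000 201 12 2}\\
$B^7A$&\texttt{0201221 112100 11001 0121 111 02 0}\\
$B^8A$&\texttt{0221011 100202 12002 0100 111 21 1}\\
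$B^9A$&\texttt{0100012 111011 21020 2202 121 21 1}\\
$B^{10}A$&\texttt{0102200 201122 12011 2102 211 11 1}\\
$B^{11}A$&\texttt{0120220 021220 01021 2010 012 11 0}\\
$B^{12}A$&\texttt{0012122 010100 20000 1112 121 10 1}\\\hline
$A'$&\texttt{0110100 021200 21010 0111 211 20 0}\\
$BA'$&\texttt{0211201 221010 22001 0022 100 02 1}\\
$B^2A'$&\texttt{0021001 212210 10011 0100 011 22 1}
\end{tabular}
\end{center}
One reads off that $R(B)A=0$ and $(B^2-B-1)A'=0$. So the irreducible polynomials $R$ and $1-t-t^2$ divide $\det(1-tB)$. Being prime to $E$, they divide the reduction of $3P_{S_3}$. By reciprocity, so does $1+t-t^2$, and the product of the two quadratic factors is $\Phi_8$. Finally, Proposition~\ref{cong} shows that $t$ divides the reduction exactly once. By reciprocity again, the reduction has degree $20$.
\end{proof}

\begin{props}\label{three}
A stable subspace $N$ at $3$ has dimension at most $7$. If $\dim N\ge4$, then $N\otimes\bbQ_3$ contains a totally isotropic plane.
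\end{props}

\begin{proof}
If $\Phi_n$ shares a root with $R$ modulo $3$, then $73\mid n$ and $\deg\Phi_n>21$. Hence the reduction of $P_N$ divides $\Phi_8R'$, which has degree $7$.

If $\dim N\ge4$, then $P_N$ shares a root with $\Phi_8$ modulo $3$. So it has a factor $\Phi_{8\cdot3^k}$, and $k=0$ for reasons of degree. Since $\sqrt{-2}\in\bbQ_3$, the polynomial $\Phi_8$ has a quadratic factor over $\bbQ_3$ with roots $\zeta_8,\zeta_8^3$. This factor gives a Frobenius stable plane in $N\otimes\bbQ_3$. The plane is totally isotropic, because $\Frob$ is an isometry and none of the products $\zeta_8^2,\zeta_8^4,\zeta_8^6$ equals $1$.
\end{proof}

\begin{remas}
There is an independent check on the tables. The factor of degree $18$ computed in \cite{EJ1}, after substituting $3t$ for $t$ and dividing by $3^{17}$, reduces to $-t\,\Phi_8R$.
\end{remas}

\subsection{The reduction modulo 5}

\begin{ttts}
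Put $v=x^2+y^2$ and $u=z+2x$. Then
$$f_6\equiv G:=v^3+3x^4v+xu^5+u^6\pmod5.$$
Thus there is a double cover $\pi\colon S_5\to Y$, where $Y\colon w^2=G(x,v,u)$ and $v$ has degree $2$.

Both surfaces are smooth. On $x=0$, the branch curves have simple zeros. On $x=1$, a singular point requires $u=0$ and a multiple root of $v^3+3v$, as a polynomial in $v$ or in $y$, respectively. But $v^3+3v$ is separable and does not vanish at $v=1$.

So $Y$ is a del Pezzo surface of degree one. The lattice $\Gamma=K_Y^\perp\subset\Pic(Y_{\overline\bbF_5})$ is $E_8(-1)$, and $P_Y=\det(1-t\Frob\mid\Gamma)$.
\end{ttts}

\begin{lems}\label{dP}
We have $P_Y=\Phi_{15}$.
\end{lems}

\begin{proof}
Apply Proposition~\ref{cong} to $G$. As $V_0=0$, we have $B(A)\equiv\frac25\psi(G^6A)\pmod5$. The space $V'=V_1$ has twelve monomials $v^iu^jx^{9-2i-j}$, which we denote by $(i,j)$. For $j'\le5$, the binomial theorem shows that the entry of $B$ in row $(i,j)$ and column $(i',j')$ is the coefficient of $v^{5i-i'}$ in
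$$\frac25\binom6{j-1}\binom{j-1}{5-j'}(v^3+3v)^{7-j}.$$
The column $(1,6)$ is zero except for a $1$ on the diagonal, and the rows $(1,1)$, $(1,2)$, $(2,1)$ vanish. So $\det(1-tB)=(1-t)\det(1-tM)$, where $M$ is the submatrix on the other eight monomials. In lexicographic order,
$$M=\begin{pmatrix}
1&2&1&0&0&0&0&0\\
0&0&0&1&3&3&0&0\\
1&4&1&0&0&0&4&1\\
0&3&3&0&0&0&0&0\\
0&0&0&0&4&3&0&0\\
4&4&3&0&0&0&0&2\\
0&0&4&0&0&0&0&0\\
0&0&0&0&0&1&0&0
\end{pmatrix}.$$
On column vectors, $M^2+M+1$ maps
$$\mathtt{00000010}\mapsto\mathtt{40320220}\mapsto\mathtt{40200142}\mapsto\mathtt{11123234}\mapsto0.$$
Since $\Phi_3$ is irreducible modulo $5$, it follows that $\det(1-tM)=\Phi_3^4$. Comparing degrees, $P_Y\equiv\Phi_3^4\pmod5$. Being a product of cyclotomic polynomials, $P_Y$ is $\Phi_3^4$ or $\Phi_{15}$. Accordingly, $\#Y(\bbF_5)$ is $11$ or $36$.

On $\bbF_5$, the values of $v^3+3v$ are $0,1,1,4,4$ and those of $u^5+u^6$ are $0,0,1,2,2$. This already gives $30$ points with $x=1$.
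\end{proof}

\begin{ttts}\label{lines}
{\bf Explicit divisors.}
We also have
$$f_6\equiv(y^3-x^2y)^2+z(z^5+3xz^4+2x^5)\pmod5.$$
So $S_{\overline\bbF_5}$ contains the smooth rational curves $L_a\colon z=ax,\ w=y^3-x^2y$, where $a=0$ or $a^5+3a^4+2=0$. The last equation is of Artin--Schreier type in $1/a$. Frobenius therefore permutes its five roots cyclically.

We have $L_a^2=-2$ and $L_aH=1$. Two of these curves meet only over $(0:1:0)$, and transversally, so $L_aL_b=1$ for $a\ne b$. Hence $e=2L_0-H$ and the differences $L_a-L_b$ with $a,b\neq0$ span a lattice
$$T\cong\langle-10\rangle\oplus A_4(-3)$$
orthogonal to $H$. On the two summands, Frobenius has the characteristic polynomials $\Phi_1$ and $\Phi_5$.
\end{ttts}

\begin{props}\label{five}
Let $N$ be a stable subspace at $5$ with $0<\dim N\le7$. Then $N=\bbQ e$ or $\dim N\ge4$. Moreover, $N\otimes\bbQ_3$ contains no totally isotropic plane.
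\end{props}

\begin{proof}
The map $\pi^*\colon\Gamma/2\Gamma\to\Pic(S_{\overline\bbF_5})/2$ is injective. Indeed, every non-zero class in $\Gamma/2\Gamma$ contains a vector $\gamma$ with $\gamma^2=-2$ or $-4$. Then $\frac12\pi^*\gamma$ would be orthogonal to $H=\pi^*(-K_Y)$ and of square $-1$ or $-2$. The first is impossible in an even lattice. The second contradicts Riemann--Roch, as $H$ is ample.

By the Kummer sequence, $\Gamma/2\Gamma$ thus embeds into $H^2_{\text{\'et}}(S_{\overline\bbF_5},\bbZ_2(1))/2$. Its image $I$ satisfies $I\subseteq I^\perp$, since $\pi^*$ doubles intersection numbers. The quotient by $I^\perp$ is dual to $I$. By Lemma~\ref{dP}, each of the two contributes a factor $\Phi_{15}$ to the characteristic polynomial modulo $2$. Writing $P_{S_5}=\Phi_1\Phi_5Q$ with $\deg Q=16$, we conclude that
$$Q\equiv\Phi_{15}^2\pmod2.$$
Any cyclotomic factor of $Q$ is therefore some $\Phi_{15\cdot2^k}$, of degree at least $8$. So $P_N$ is prime to $Q$, and $N\subseteq T\otimes\bbQ$. The first assertion follows from the irreducibility of $\Phi_5$.

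Suppose that $T\otimes\bbZ_3$ has a primitive totally isotropic sublattice of rank two. Write its vectors as $ce+\lambda$ with $\lambda\in A_4\otimes\bbZ_3$. Then $10c^2+3(\lambda,\lambda)=0$, which forces $3\mid c$ and then $3\mid(\lambda,\lambda)$. The sublattice thus reduces to a totally isotropic plane in $A_4/3A_4$. That space is then hyperbolic, and its discriminant is a square. But $A_4$ has discriminant $5$, a non-square modulo $3$.
\end{proof}

\subsection{The Picard rank over $\overline\bbQ$}

\begin{ttts}
At a prime of good reduction, specialization $\Pic(S_{\overline\bbQ})\to\Pic(S_{\overline\bbF_p})$ is injective, preserves intersection numbers and is equivariant for the decomposition group. We also use the following general fact \cite[Theorem 1.4 of the arXiv version]{EJ2}.

\smallskip\noindent
\emph{Let $\mathcal X$ be proper and flat over $\bbZ$, and let $p$ be an odd prime such that $\mathcal X_p$ is smooth and $H^1(\mathcal X_p,\mathcal O)=0$. Then the cokernel of $\Pic(\mathcal X_{\overline\bbQ})\to\Pic(\mathcal X_{\overline\bbF_p})$ has no torsion.}
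\end{ttts}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be the orthogonal complement of $H$ in $\Pic(S_{\overline\bbQ})\otimes\bbQ$, and suppose that $N\ne0$. It specializes to a stable subspace at both primes. By Proposition~\ref{three}, $\dim N\le7$. For $\dim N\ge4$, Propositions \ref{three} and \ref{five} contradict each other. Hence $N$ specializes at $5$ to $\bbQ e$.

A multiple of $L_0=\frac12(H+e)$ therefore lifts to $S_{\overline\bbQ}$. As the cokernel has no torsion, $L_0$ itself lifts to a class $L$. Since $\Gal(\overline\bbQ/\bbQ)$ acts on $N$ by signs, it preserves the pair $\{L,H-L\}$.

Now specialize this pair at $3$. Both classes have square $-2$ and degree $1$. By Riemann--Roch, each contains a unique effective divisor, an irreducible curve. The two curves are the components of the pull-back of a line, so $f_6$ is a square on this line. The line is $\bbF_3$-rational, because Frobenius preserves the pair. This contradicts Lemma~\ref{noline}. Hence $N=0$.
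\end{proof}

\end{document}
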